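# A SHORT PROOF OF COEXISTENCE FOR SPECIALISTS AND GENERALISTS IN A PATCHY ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

Lanchier and Neuhauser showed that, on a chessboard of two host types, a specialist coexists with a generalist that has a smaller supercritical birth rate, provided the patches are large. We give a short proof of this result, and of the coexistence of two specialists, in every dimension $d\ge2$ and for every dispersal range. One fixed rule for choosing an ancestor produces a random walk with independent steps and a nonzero drift. This yields a single growth estimate for cubes, which accounts both for survival within a patch and for migration between patches.

*Key words and phrases.* Multitype contact process, heterogeneous environment, coexistence, duality.

**1. Introduction.** A consumer that feeds on a single host has access to less habitat than one that feeds on all hosts. When two equally common hosts are well mixed, the specialist needs twice the birth rate of the generalist to make up for this. When the hosts grow in large patches and dispersal is local, most offspring land on the host of their parent, and specialization should cost little. Lanchier and Neuhauser [9] confirmed this for a variant of the multitype contact process [13]: any advantage in birth rate suffices once the patches are large. Our purpose is to simplify the proof of their theorem.

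*The spatially explicit model.* Fix integers $L,R\ge1$ and let $\|\cdot\|$ be the supremum norm. The lattice $\mathbb Z^d$ is divided into the *patches* $2Lz+[-L,L)^d$, $z\in\mathbb Z^d$. Those with $z_1+\cdots+z_d$ even form the habitat $\mathcal H_1$, and the others form $\mathcal H_2$. In the process $\xi_t:\mathbb Z^d\to\{0,1,2,3\}$, state 0 is an empty site, states 1 and 2 are specialists, and state 3 is a generalist. If $n_i(x)$ is the number of consumers of type $i$ within distance $R$ of $x$, the transitions at $x$ are

$$
\begin{aligned}
0\to i&\quad\text{at rate }\alpha\,n_i(x)\,\mathbf 1\{x\in\mathcal H_i\},\qquad i=1,2,\\
0\to 3&\quad\text{at rate }\beta\,n_3(x),\\
i\to 0&\quad\text{at rate }1,\qquad i=1,2,3.
\end{aligned}
$$

Let $\lambda_c$ be the critical value of the contact process with range $R$. A specialist farther than $R$ from its habitat never reproduces, so such specialists are not counted in the hypotheses below.

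We say that type $i$ *persists* if, for every $k$,

$$
\lim_{n\to\infty}\ \liminf_{t\to\infty}P\big(\xi_t\text{ has at least }k\text{ sites of type }i\text{ in }[-n,n]^d\big)=1,
\tag{1.1}
$$

and if, for some $c>0$ and for the center $x$ of every patch of one of the habitats,

$$
\liminf_{t\to\infty}P(\xi_t(x)=i)\ge c.
\tag{1.2}
$$

Two types *coexist* if both persist. Since the process is Feller, every limit point of the time averages of the law of $\xi_t$ is then a stationary distribution in which both types have positive density and are almost surely infinite in number.

THEOREM 1. *Let $d\ge2$, $R\ge1$ and $\alpha>\beta>\lambda_c$. For all large $L$, types 1 and 3 coexist from every initial configuration with infinitely many 1's, infinitely many 3's and no 2's.*

THEOREM 2. *Let $d\ge2$, $R\ge1$ and $\alpha>\max(\beta,\lambda_c)$. For all large $L$, types 1 and 2 coexist from every initial configuration with infinitely many 1's and infinitely many 2's.*

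These are the main result of [9] and its companion, numbered 2 and 3 there. The regime $\beta\ge\alpha$, which [9] treats by a separate argument, is not considered here.

*Comparison with earlier work.* The proof in [9], the only one we know of, starts from the ancestor hierarchy and the renewal points of [13]. It steers a dual path with the repositioning algorithm of Durrett and Neuhauser [5], restarts it along a sequence of test paths until it passes a corner, and connects it to the specialists with the shape theorem. The construction is then modified for the generalists. For the homogeneous environment, Mountford, Barrios Pantoja and Valesin [12] developed another steering procedure and proved complete convergence.

The proof below needs no hierarchy, repositioning algorithm, test paths or shape theorem. Our lineages never react to their position, so Chernoff's bound for i.i.d. sums controls them. Attempts to pass a corner are made forward in time, on disjoint time intervals, so they are independent. One argument covers all three consumers. We use no result about the multitype process. The outside inputs are the classical estimate (2.1) for the basic contact process, Harris' inequality, and standard facts about oriented percolation stated in Section 3.

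Several ideas are borrowed. Testing candidates until one lives forever is the renewal method of Kuczek [7] and Neuhauser [13]; see also [3]. Using selective arrows to move a lineage goes back to [5]. Our notion of forcing and Lemma 2.1 are a local version of the free infection paths of [12]. That paper is also the source of the choice between two distant ancestors, and of the idea of propagating the type of all points with a long dual. Cubes that shrink toward a corner, and repeated attempts to pass it, appear in [9]. Long survival in a patch combined with occasional migration is the mechanism of [8].

**2. Duality. A lineage with drift.** To treat all consumers at once, we single out one type, the *residents*, and call the others *rivals*. Fix $\lambda>\lambda_c$ and $\kappa\in(0,1]$. The constants $C,\gamma>0$ may change from line to line and never depend on $L$.

*The graphical representation.* Following Harris [6], we use independent Poisson processes on $\mathbb Z^d\times\mathbb R$. Death marks $\times$ occur at rate 1 at each site, and arrows from $y$ to $x$ occur at rate $\lambda$ whenever $0<\|x-y\|\le R$. Each arrow is independently an **s**-arrow with probability $\kappa$. The *marks at* $x$ are its $\times$'s and the arrows pointing to it.

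A *competition on* $\Lambda\subset\mathbb Z^d$ is any evolution of residents, rivals and empty sites, right-continuous and piecewise constant at each site, in which the sites of $\Lambda$ change only as follows:

1. A $\times$ empties the site.
2. An arrow from a resident to an empty site places a resident there.
3. An arrow from a rival to an empty site may place a rival there, unless it is an **s**-arrow.

Nothing is required outside $\Lambda$.

*The dual process.* A *path* from $(y,s)$ to $(x,t)$ moves forward in time, may jump along arrows, and avoids the $\times$'s. Only the marks in the time interval $(s,t]$ are involved. For $p=(x,t)$, let $\Gamma(p)$ be the set of points from which a path leads to $p$. In a competition on $\Lambda$, every particle can be traced back along a path of particles of its own kind, until this path reaches the initial time or leaves $\Lambda$.

Let $D(p)$ be the least integer $n\ge1$ such that $\Gamma(p)$ has no point at time $t-n$. We say that $p$ *lives forever* if $D(p)=\infty$. Write $o=(0,0)$. Read backward in time, $\Gamma(o)$ is a supercritical contact process, so $\rho=P(D(o)=\infty)>0$ and

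$$
P(n<D(o)<\infty)\le Ce^{-\gamma n}.
\tag{2.1}
$$

This is the standard consequence of the Bezuidenhout–Grimmett construction [2]; see [10], Theorem I.2.30, and [1] for the construction with finite range.

Let $W_n(p)$ be the largest distance from $x$ to a site visited by $\Gamma(p)$ during $[t-n,t]$. Counting sequences of $k$ arrows gives $P(W_n(p)\ge kR)\le(\lambda\nu n)^k/k!$, where $\nu=(2R+1)^d$. Hence, for any random time $\sigma$ and any $\varepsilon>0$,

$$
P(W_\sigma(p)\ge kR)\le P(\sigma>\varepsilon k)+(e\lambda\nu\varepsilon)^k.
\tag{2.2}
$$

In particular, $W_\sigma(p)$ has an exponential tail whenever $\sigma$ does.

We say that $q=(y,s)\in\Gamma(p)$ *forces* $p$ if, whenever $\Lambda$ contains the sites visited by $\Gamma(p)$ during $[s,t]$, every competition on $\Lambda$ with a resident at $q$ has a resident at $p$. Forcing is transitive.

Suppose that $\Gamma(p)$ reaches time $s\le t$. Give every site its own color at time $s$, let the $\times$'s erase colors, and let all arrows copy colors onto uncolored sites. A point is colored exactly when a path leads to it from time $s$. Thus $p$ has the color of some site $y$, and we call $(y,s)$ the *first ancestor* of $p$ at time $s$.

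LEMMA 2.1. *The first ancestor of $p$ at time $s$ forces $p$.*

PROOF. The color travels to $p$ along a path that jumps only onto uncolored points. The dual of such a point is part of $\Gamma(p)$, so it stays in $\Lambda$, and it does not reach time $s$. By tracing back, the point is empty in every competition on $\Lambda$. A resident at $(y,s)$ is therefore passed along the whole path. $\square$

By symmetry, first ancestors have no drift. We create one by departing from them on a single local event.

PROPOSITION 2.2. *There is $v>0$ with the following property. Let $u\in\{-1,1\}^d$ and condition on the event that $o$ lives forever. Then there are random points $p_k=(S_k,-T_k)$, with $p_0=o$ and integers $T_0<T_1<\cdots$, such that:*

(a) *for $k\ge1$, the point $p_k$ lives forever and forces $p_{k-1}$;*

(b) *the triples $(X_k,\tau_k,V_k)$, $k\ge1$, are i.i.d. with exponential tails, where*
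$$X_k=S_k-S_{k-1},\qquad \tau_k=T_k-T_{k-1},\qquad V_k=W_{\tau_k}(p_{k-1});$$

(c) $EX_1=v\,(E\tau_1)\,u$.

PROOF. By reflecting coordinates, we may take $u=(1,\dots,1)$. We work with the unconditioned law, and let $\mathcal F_n$ be generated by the marks in the time interval $(-n,0]$.

*Step 1: the candidates.* Let $K\ge1$ be an integer, to be chosen in Step 3, and set $q_\pm=(\pm Ku,-1)$. Let $A\in\mathcal F_1$ be the event that the marks at the sites $ju$, $|j|\le K$, during $(-1,0]$ are exactly the following. Before time $-1/2$, there is one $\times$ at each $ju$ with $|j|<K$. After time $-1/2$, there are two chains of **s**-arrows,

$$
Ku\to(K-1)u\to\cdots\to0\qquad\text{and}\qquad -Ku\to-(K-1)u\to\cdots\to0,
$$

each in chronological order. Then $P(A)>0$. On $A$, the points of $\Gamma(o)$ at time $-1$ are $q_+$ and $q_-$. Both force $o$, because the sites between them are first emptied and can then receive only residents.

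Whenever $\Gamma(o)$ reaches time $-n$, $n\ge1$, define the *candidate* $c_n$ as the first ancestor at time $-n$ of

- $o$, if $A$ does not occur;
- $q_+$, if $A$ occurs and $\Gamma(q_+)$ reaches time $-n$;
- $q_-$, otherwise.

The candidate $c_n$ is $\mathcal F_n$-measurable, and it forces $o$ by Lemma 2.1 and transitivity.

*Step 2: renewal.* Set $n_1=1$. If $c_{n_j}$ exists and does not live forever, set $n_{j+1}=n_j+D(c_{n_j})$; otherwise stop. Put $\tau=n_j$ if we stop at a candidate that lives forever, and $\tau=\infty$ otherwise.

The $n_j$ are stopping times. Given $\mathcal F_{n_j}$, on the event that the $j$th candidate is tested, $D(c_{n_j})$ has the law of $D(o)$. Each test therefore succeeds with probability $\rho$, so almost surely $\tau<\infty$ if and only if $o$ lives forever. By (2.1) and $\rho>0$, there is $\eta>0$ with $\varphi=E[e^{\eta D(o)};D(o)<\infty]<1$. Summing over the number of failed tests gives

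$$
E[e^{\eta\tau};\tau<\infty\mid\mathcal F_1]\le e^\eta\sum_{j\ge0}\varphi^j,
\tag{2.3}
$$

a finite bound that does not depend on $K$.

On $\{\tau<\infty\}$, set $p_1=c_\tau=(X,-\tau)$ and $V=W_\tau(o)$. Since $\|X\|\le V$, the triple $(X,\tau,V)$ has exponential tails by (2.2) and (2.3). Moreover,

$$
\{\tau=n\}=\{c_n\text{ is tested}\}\cap\{c_n\text{ lives forever}\},
$$

and the first event on the right belongs to $\mathcal F_n$. Hence, given $\tau<\infty$, the marks before time $-\tau$, seen from $p_1$, are independent of $(X,\tau,V)$. Their law is that of the marks before time 0 given that $o$ lives forever. Repeating the construction from $p_1$, and so on, proves (a) and (b).

*Step 3: the drift.* The reflection $x\mapsto-x$ preserves $A^c$ and the law of the marks, and it commutes with taking first ancestors. Thus $E[X;\tau<\infty,A^c]=0$.

On $A\cap\{\tau<\infty\}$, the point $p_1$ lies in $\Gamma(q_+)$ if $q_+$ lives forever, and in $\Gamma(q_-)$ otherwise. So $X$ equals $Ku$ in the first case and $-Ku$ in the second, up to an error of at most $W_\tau(q_+)+W_\tau(q_-)$. Conditioning on $A$ does not affect the marks before time $-1$. By (2.2) and (2.3), the conditional mean of the error is therefore bounded uniformly in $K$. It follows that, as $K\to\infty$,

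$$
\begin{aligned}
E[X;\tau<\infty\mid A]
&=Ku\,\big[\rho-P(q_-\text{ lives forever and }q_+\text{ does not})\big]+O(1)\\
&=Ku\,P(q_+\text{ and }q_-\text{ both live forever})+O(1).
\end{aligned}
$$

Living forever is increasing in the arrows and decreasing in the $\times$'s, so the last probability is at least $\rho^2$ by Harris' inequality. Fix $K$ so large that all coordinates of this vector are positive. They are equal, because the construction commutes with permutations of the coordinates. This proves (c). $\square$

**3. Proof of Theorems 1 and 2.** For $a\in\mathbb Z^d$ and an integer $r\ge1$, let $Q=Q(a,r)$ be the cube of sites $a+[-r,r)^d$. Its *core* is $\{x:\|x-a\|\le r/2\}$. A site $x$ of the core is *rooted* at time $t$ if $\Gamma(x,t)$ is not contained in $Q\times(t-r,t]$. This depends only on the marks in $Q\times(t-r,t]$, and it is true if $(x,t)$ lives forever.

A competition *holds* $Q$ at time $t$ if the core then contains no rival and every rooted site carries a resident. In particular, a cube filled with residents is held, whatever the marks are. We write

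$$(Q,s)\to(Q',t)$$

for the event that every competition on $Q\cup Q'$ during $[s,t]$ that holds $Q$ at time $s$ also holds $Q'$ at time $t$. This event concerns the marks only. For two patches, it is determined by the marks in $(Q\cup Q')\times(s-L,t]$.

Call two patches $Q(2Lz,L)$ and $Q(2L(z+w),L)$ *adjacent* if $w=\pm e_i\pm e_j$ with $i\ne j$. Adjacent patches belong to the same habitat. Set $M=1/(4v)$ and $T=2ML^3$.

PROPOSITION 3.1. *For adjacent patches $B$ and $B'$, the probability of $(B,0)\to(B',T)$ tends to 1 as $L\to\infty$.*

The proof consists of two lemmas.

*Growth within a cube.* The first lemma shows that residents holding a cube will keep it, and will also take any cube that differs from it slightly.

LEMMA 3.2. *Let $Q=Q(a,r)$ and $Q'=Q(a',r')$, where $\|a-a'\|\le1$ and $|r-r'|\le1$. Then*
$$P\big((Q,t)\to(Q',t+Mr)\big)\ge1-Ce^{-\gamma r}.$$

PROOF. We may assume that $a=0$, that $t=-Mr$ and that $r$ is large. Fix $x$ in the core of $Q'$, so that $\|x\|\le r/2+2$, and let $p=(x,0)$. We show that, outside an event of probability at most $Ce^{-\gamma r}$, every competition on $Q\cup Q'$ that holds $Q$ at time $-Mr$ has the required state at $p$. A union bound over $x$ then finishes the proof.

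First suppose that $p$ does not live forever. By (2.1) and (2.2), outside an exponentially unlikely event,
$$\Gamma(p)\subset Q'\times(-\min(r',Mr),0].$$
Then $x$ is not rooted, and by tracing back it is empty, as required.

Now suppose that $p$ lives forever. Take $u_i=-1$ if $x_i\ge0$ and $u_i=1$ otherwise. Since $vMr=r/4$,

$$
\|x+vsu\|\le r/2+2\quad\text{for }0\le s\le Mr,\qquad\text{and}\qquad\|x+vMru\|\le r/4+2.
\tag{3.1}
$$

Let $p_k=(x+S_k,-T_k)$ be the points of Proposition 2.2, started at $p$. The random walk $S_k-vT_ku$ has centered steps with exponential tails. By Chernoff's bound and a union bound, outside an exponentially unlikely event,

$$
\max\big(\|S_k-vT_ku\|,\ v\tau_k,\ V_k\big)\le r/20\qquad\text{for all }1\le k\le Mr+1.
\tag{3.2}
$$

Let $N\le Mr$ be the last index with $T_N\le Mr$. For $k\le N$, the dual $\Gamma(p_k)$ stays within $r/10$ of $x+vT_ku$ during $[-T_{k+1},-T_k]$. By (3.1), it stays in $Q$ during that time. Since each point of the sequence forces the preceding one, it suffices to show that $p_N$ carries a resident.

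We have $v(Mr-T_N)\le v\tau_{N+1}\le r/20$. By (3.1), during $[-Mr,-T_N]$ the dual $\Gamma(p_N)$ therefore stays within $r/4+2+3r/20\le r/2$ of the origin, that is, in the core of $Q$. The core has no rival at time $-Mr$, so by tracing back this part of $\Gamma(p_N)$ contains no rival.

Because $p_N$ lives forever, a path leads to it from a point at time $-Mr$ that lives forever. That point is rooted and hence carries a resident. The path meets no rival, so it brings a resident to $p_N$. $\square$

*Passing a corner.* We now apply Lemma 3.2 to cubes that shrink toward the place where two patches touch and grow again on the other side.

LEMMA 3.3. *There is $\delta>0$ such that, for all large $L$ and all adjacent patches $B$ and $B'$,*
$$P\big((B,0)\to(B',ML^2)\big)\ge\delta.$$

PROOF. Let $b-Lw$ and $b+Lw$ be the centers of $B$ and $B'$. For $r\le L$, set

$$
Q_r^-=Q(b-rw,r)\subset B\qquad\text{and}\qquad Q_r^+=Q(b+rw,r)\subset B',
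$$

so that $Q_L^-=B$ and $Q_L^+=B'$. With the constants of Lemma 3.2, fix $\ell$ such that $\sum_{r\ge\ell}Ce^{-\gamma r}\le\rho/2$. Put

$$
t_1=M\sum_{r=\ell+1}^{L}r,\qquad t_2=t_1+M\ell^2,\qquad t_3=t_2+M\sum_{r=\ell}^{L-1}r=ML^2.
$$

Let $y$ be the center of $Q_\ell^-$. We consider three events.

1. $G_1$ is the event that every competition on $B$ that holds $B$ at time 0 has a resident at $(y,t_1)$. It occurs if $(y,t_1)$ lives forever and the events of Lemma 3.2 occur successively along $Q_L^-,Q_{L-1}^-,\dots,Q_\ell^-$. Hence $P(G_1)\ge\rho/2$.

2. The cubes $Q_\ell^-$ and $Q_\ell^+$ are at distance 1, so their union has a spanning tree with edges of length 1. $G_2$ is the event that the union is *flooded from* $y$ during $(t_1,t_2]$. This means that its only marks are a $\times$ at each site other than $y$, followed by one **s**-arrow along each edge of the tree, directed away from $y$ and occurring in order of tree distance from $y$. On $G_2$, a resident at $(y,t_1)$ fills $Q_\ell^+$ with residents at time $t_2$. Since $\ell$ is fixed, $P(G_2)\ge\delta_0$ for some $\delta_0>0$ independent of $L$.

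3. $G_3$ is the event that every competition on $B'$ during $[t_2,t_3]$ that starts with $Q_\ell^+$ filled with residents holds $B'$ at time $t_3$. A filled cube is held, so $G_3$ occurs if the events of Lemma 3.2 occur successively along $Q_\ell^+,\dots,Q_L^+$. Hence $P(G_3)\ge1/2$.

For large $L$ we have $t_3-t_2\ge L$. By their definitions, the three events then depend on the marks in $(-\infty,t_1]$, $(t_1,t_2]$ and $(t_2,t_3]$, respectively, so they are independent. Together they imply $(B,0)\to(B',t_3)$, and we can take $\delta=\rho\delta_0/4$. $\square$

PROOF OF PROPOSITION 3.1. For large $L$, the attempts

$$
(B,2kML^2)\to(B',(2k+1)ML^2),\qquad 0\le k<L,
$$

depend on disjoint time intervals and are therefore independent. Suppose that one of them succeeds, and that

$$
(Q,jML)\to(Q,(j+1)ML)\qquad\text{for }Q\in\{B,B'\}\text{ and all }0\le j<2L^2.
$$

Residents holding $B$ at time 0 then still hold it at the start of the successful attempt. They hold $B'$ at the end of that attempt, and again at time $T$. By Lemmas 3.2 and 3.3, the probability that $(B,0)\to(B',T)$ fails is at most $(1-\delta)^L+4L^2Ce^{-\gamma L}$. $\square$

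*Comparison with oriented percolation.* Consider the sites $(m,n)\in\mathbb Z\times\mathbb Z_+$ with $m+n$ even, and the bonds from $(m,n)$ to $(m\pm1,n+1)$. A site is *wet* if an open path leads to it from a given initial set at level 0. We use two classical facts.

- For a fixed range of dependence and any $\varepsilon>0$, a field of bonds that are each open with probability close enough to 1 dominates independent percolation with parameter $1-\varepsilon$ [11].
- In independent percolation with parameter $1-\varepsilon$, the percolation probability $\theta_\varepsilon$ tends to 1 as $\varepsilon\to0$. For small $\varepsilon$ and any infinite initial set, the wet set at level $2n$ converges in law to the upper invariant measure. Under this measure the set is almost surely infinite and contains each even integer with probability $\theta_\varepsilon$. This is the complete convergence theorem; see [4].

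PROOF OF THEOREMS 1 AND 2. Construct $\xi_t$ from $\times$'s at rate 1, *common* arrows at rate $\beta$ and *extra* arrows at rate $\alpha-\beta$. Generalists use the common arrows. Specialists of type $i$ use all arrows pointing into $\mathcal H_i$. The process is a competition on a habitat $\mathcal H$ in each of the following cases.

- The residents are the specialists of type $i$, and $\mathcal H=\mathcal H_i$. The **s**-arrows are the extra arrows, so $\lambda=\alpha$ and $\kappa=1-\beta/\alpha$.
- Under the hypotheses of Theorem 1, the residents are the generalists, and $\mathcal H=\mathcal H_2$. There are no 2's, so no specialist is ever born in $\mathcal H_2$. We ignore the extra arrows and regard all common arrows as **s**-arrows, so $\lambda=\beta$ and $\kappa=1$.

It remains to prove that, in each case, the residents persist when $L$ is large.

We first list all patches of $\mathcal H$, without repetition, as $(B_m)_{m\in\mathbb Z}$ with $B_m$ adjacent to $B_{m+1}$. This is possible for two reasons. The vectors $e_1+e_2$ and $e_1-e_2,\dots,e_1-e_d$ are a basis of the lattice of points with even coordinate sum. Also, $\mathbb Z^d$ has a doubly infinite nearest-neighbor path that visits each point once: take a double spiral for $d=2$, and use induction on $d$.

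Declare the bond from $(m,n)$ to $(m',n+1)$ open if $(B_m,nT)\to(B_{m'},(n+1)T)$ and $B_{m'}$ has a rooted site at time $(n+1)T$. This depends only on the marks in $(B_m\cup B_{m'})\times(nT-L,(n+1)T]$, so the range of dependence is bounded as $L\to\infty$. By spatial ergodicity of the marks, the probability that a core contains a point that lives forever tends to 1. Together with Proposition 3.1, this shows that each bond is open with probability tending to 1. Fix a small $\varepsilon$ with $\theta_\varepsilon\ge1-\rho/2$. For all large $L$, the open bonds dominate independent percolation with parameter $1-\varepsilon$.

Suppose first that infinitely many pairs $B_m,B_{m+1}$ are initially filled with residents. Take as initial set the even $m$ for which $B_m$ is filled. If $(m,n)$ is wet, then at time $nT$ the patch $B_m$ is held and contains a resident. Complete convergence gives (1.1) along the times $2nT$. Furthermore, the center $x$ of a held patch carries a resident whenever the corresponding space–time point lives forever. Thus, for $m$ even,

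$$
\liminf_{n\to\infty}P(x\text{ carries a resident at time }2nT)\ge\theta_\varepsilon+\rho-1\ge\rho/2.
$$

Shifting the numbering covers odd $m$. These lower bounds do not depend on which pairs were filled.

Now start with infinitely many residents, and fix $s>0$. Each of them fills some nearby pair $B_m,B_{m+1}$ at time $s$ with probability bounded away from 0. Indeed, it suffices that a connected set of bounded size, containing the resident and the pair, be flooded from the resident as in Lemma 3.3, with arrows that its type can use and no other arrows of either kind. Infinitely many of these sets are disjoint, so almost surely infinitely many pairs are filled at time $s$. By the Markov property and Fatou's lemma, the same lower bounds hold along the times $s+2nT$.

Finally, the probability of an event involving finitely many sites is a Lipschitz function of time, because the rates are bounded. Letting $s$ range over finer and finer finite grids in $(0,2T]$ extends the bounds to $t\to\infty$. This proves (1.1) and (1.2), and hence both theorems. $\square$
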